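\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title[Homological rigidity of smooth Schubert varieties]{Homological rigidity of smooth Schubert varieties via weights of the normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Schubert variety in a rational homogeneous space $X=G/P$ is homologically rigid when its translates are the only subvarieties in its homology class. Ding and Li proved that every smooth Schubert variety has this property if the marked roots of $X$ are long. We give a short proof of their theorem by showing that every section of the normal bundle comes from the Lie algebra of $G$. In type $ADE$ this follows from one inequality between lengths of weights at a torus fixed point. In types $B$, $C$ and $F$ we also use one invariant curve, and type $G_2$ is checked directly. The proof needs no varieties of minimal rational tangents and no Billey--Postnikov decompositions, and it does not assume the case of Picard number one.
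\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the subvarieties that represent the class of a smooth Schubert variety. Let $G$ be a connected complex semisimple group, $B$ a Borel subgroup, and $P\supset B$ a parabolic subgroup. The closures of the $B$-orbits in $X=G/P$ are the Schubert varieties, and their classes form a basis of $H_*(X,\Z)$. A Schubert variety $X_0$ is \textit{homologically rigid} if every subvariety of class $[X_0]$ equals $g\cdot X_0$ for some $g\in\operatorname{Aut}_0(X)$. Singular Schubert varieties can fail to be rigid. For instance, the Schubert divisor of $\operatorname{Gr}(2,4)$ is a quadric cone, and it is homologous to a smooth quadric. For results on Grassmannians and other Hermitian symmetric spaces, see \cite{Cos11, Hong07, RT12}.

We write $P=P_{I^c}$, where $I$ is the set of \textit{marked roots}, that is, the simple roots which are not roots of the Levi subgroup of $P$. The Picard number of $X$ is $|I|$. A root is \textit{long} if it has maximal length in its simple factor, and \textit{short} otherwise. In Picard number one, Hong--Mok and Hong--Kwon proved the following by means of varieties of minimal rational tangents (VMRT).

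\begin{theorem}[Theorem 1.1 in \cite{HM13}, Theorem 1.4 in \cite{HK19}]\label{thm-HM}
Let $X_0$ be a smooth Schubert variety in $G/P_{I^c}$, where $I=\{\alpha\}$. If $\alpha$ is long or $X_0$ is not linear, then $X_0$ is homologically rigid.
\end{theorem}

Ding--Li extended the long root case to all Picard numbers.

\begin{theorem}[Theorem 1.2 in \cite{DL26}]\label{thm-main}
Suppose that every root in $I$ is long. Then every smooth Schubert variety in $X=G/P_{I^c}$ is homologically rigid. In particular, this holds for every $I$ when $G$ is of type $ADE$.
\end{theorem}

Their proof starts from the theorem of Richmond--Slofstra \cite{RS16} that a smooth Schubert variety is an iterated fiber bundle of smooth Schubert varieties in spaces of Picard number one. The fibers are treated by the classification and rigidity results of \cite{HM13}, and an induction on the Picard number follows a deformation through the tower.

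Our purpose is to prove Theorem \ref{thm-main} without these ingredients. We obtain it in the following more precise form. Here $o$ is the base point of $X$, and $G_L$ is the semisimple subgroup of $G$ attached to a set $L$ of simple roots.

\begin{theorem}\label{thm-normal}
Let $X_0$ be a smooth Schubert variety in $X=G/P_{I^c}$, with normal bundle $N$. Suppose that $X_0\subset G_L\cdot o$ for a set $L$ of simple roots such that every root in $I\cap L$ is long. Then
\begin{enumerate}
\item the natural map $\sigma:\fg\to H^0(X_0,N)$ is surjective;
\item every effective cycle of class $[X_0]$ equals $g\cdot X_0$ for some $g\in G$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm-main} is the case in which $L$ contains all simple roots. Assertion (2) follows from (1) by a standard degeneration, and the idea behind (1) is as follows. Let $\mu$ be a weight of $H^0(X_0,N)$ for a maximal torus of $B$. There is a fixed point $x\in X_0$ at which all tangent weights of $X_0$ have nonnegative inner product with $\mu$. If a nonzero section of weight $\mu$ vanishes at $x$, its leading term produces a root $\gamma=\mu+\nu$, where $\nu$ is a nonempty sum of tangent weights. Hence
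\[
|\gamma|^2\geq|\mu|^2+|\nu|^2 .
\]
Both $\mu$ and $\nu$ turn out to be nonzero vectors of the root lattice. In type $ADE$ this is impossible, because the roots are the shortest such vectors. So a section of weight $\mu$ is determined by its value at $x$, and this value comes from $\fg$. In the other types, only the case of a short root $\mu$ needs a further argument.

\begin{remark}\label{rem-credit}
The reduction of homological rigidity to local deformations is due to Hong--Mok \cite[Proposition 2.2]{HM13}, and the flat degeneration in our version of it is a special case of \cite[Theorem 1]{Bri03}. Cohomological approaches to rigidity go back at least to \cite{Hong07, RT12}, which use Lie algebra cohomology, and \cite{DL26} reports a cohomological proof by Hong for certain homogeneous Schubert varieties. The closest result to Theorem \ref{thm-normal}(1) that we know is due to Kannan \cite{Kan16}: in type $ADE$, the sections of $T_{G/B}$ over any Schubert variety come from $\fg$. This does not give (1), since lifting a section of $N$ to $T_X|_{X_0}$ meets an obstruction in $H^1(X_0,T_{X_0})$. Bounding the weights of sections at an extremal fixed point, and comparing weights at the two ends of an invariant curve, are familiar techniques for torus actions; see for example \cite{BWW22, CK03}.
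\end{remark}

The paper \cite{DL26} also classifies the rigid Schubert varieties of subdiagram type when short roots are marked, and it studies Schur rigidity. We do not consider these questions.

In Section \ref{s-prelim} we fix the notation and show that (1) implies (2) in Theorem \ref{thm-normal}. In Section \ref{s-proof} we prove (1) and deduce Theorems \ref{thm-normal} and \ref{thm-main}.

\section{Preliminaries}\label{s-prelim}

\subsection{Semisimple groups and root lattices}\label{ss-roots}

Fix a maximal torus $T\subset B$. Let $\fb\subset\fg$ be the Lie algebras of $B\subset G$, let $\Sigma\supset\Sigma^+$ be the sets of roots of $G$ and $B$, and let $W$ be the Weyl group. Simple roots are numbered as in \cite{Bour02}. For a root $\beta$ we write $e_\beta$ for a root vector, $U_\beta$ for the root subgroup and $r_\beta$ for the reflection. For a set $L$ of simple roots, $G_L$ is generated by the $U_{\pm\alpha}$ with $\alpha\in L$. Its root system and Weyl group are denoted by $\Sigma_L$ and $W_L$.

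When $G$ is simple, we scale the invariant inner product so that the shortest roots have length $1$, and we let $d$ be the squared length of a long root. Thus $d=1$ in type $ADE$, $d=2$ in types $B_n$, $C_n$, $F_4$, and $d=3$ in type $G_2$. Let $Q$ be the root lattice, and let $\Lambda\subset Q$ be the sublattice generated by the long roots.

\begin{lemma}\label{lem-lattice}
Let $G$ be simple and let $\mu\in Q$ be nonzero.
\begin{enumerate}
\item We have $|\mu|^2\geq1$. If $|\mu|^2<d$, then $\mu$ is a short root.
\item If $\mu\in\Lambda$ and $|\mu|^2=d$, then $\mu$ is a long root.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\delta_1+\dots+\delta_m$ as a sum of roots with $m$ minimal. The sum of two roots with negative inner product is a root or zero, so $(\delta_i,\delta_j)\geq0$ for all $i,j$. Hence $|\mu|^2\geq\sum|\delta_i|^2\geq1$. If $m\geq2$, then $|\mu|^2\geq|\delta_1+\delta_2|^2\geq d$; for $d=3$ this uses the fact that no two short roots of $G_2$ are orthogonal. This proves (1). For (2), the same argument in the root system formed by the long roots gives $|\mu|^2\geq md$, so $m=1$.
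\end{proof}

\subsection{Schubert varieties and their normal bundles}\label{ss-normal}

Let $X_0\subset X$ be a smooth Schubert variety. Its normal bundle $N$ is $B$-equivariant, so $V:=H^0(X_0,N)$ is a $B$-module. We write $V_\mu$ for its $T$-weight spaces. An element of $\fg$ defines a vector field on $X$, and hence a section of $N$. This gives the $B$-equivariant map
\[
\sigma:\fg\longrightarrow V .
\]
It vanishes on $\fb$ because $X_0$ is $B$-stable, and its image generates $N$ because $X$ is homogeneous. Put $\sigma_\gamma:=\sigma(e_\gamma)\in V_\gamma$. For a $T$-fixed point $x\in X_0$ we have the following.
\begin{itemize}
\item[(N1)] The $T$-module $N_x$ is a quotient of $\fg/\fb$. So its weights are negative roots and have multiplicity one. A root $\gamma$ is a weight of $N_x$ if and only if $\sigma_\gamma(x)\neq0$, and then $\sigma_\gamma(x)$ spans the weight space.
\item[(N2)] If $\beta\in\Sigma^+$ and both $\gamma$ and $\gamma+\beta$ are roots, then $e_\beta\sigma_\gamma\in\C^*\sigma_{\gamma+\beta}$.
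\item[(N3)] If $\beta\in\Sigma^+$ and $U_\beta$ fixes $x$, then $U_\beta$ preserves the space of sections vanishing at $x$. So $s(x)=0$ implies $(e_\beta s)(x)=0$.
\end{itemize}

We also need the following consequence of the Bia{\l}ynicki-Birula decomposition \cite{BB73}: if $\C^*$ acts on a smooth projective variety with finitely many fixed points, then at one of them all tangent weights are positive.

Given a character $\mu$ of $T$, consider the linear form $\ell(\beta)=m(\beta,\mu)+\operatorname{ht}(\beta)$, where $\operatorname{ht}$ is the height and $m$ is a large integer. A positive multiple of $\ell$ is a one-parameter subgroup of $T$. It has the same fixed points on $X$ as $T$, since $\ell$ vanishes on no root. Hence there is a $T$-fixed point $x\in X_0$ such that every weight $\beta$ of $T_xX_0$ has $\ell(\beta)>0$. As these weights are roots and $m$ is large, each of them satisfies
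\begin{equation}\label{eq-source}
(\beta,\mu)>0,\qquad\text{or}\qquad(\beta,\mu)=0\ \text{ and }\ \beta\in\Sigma^+ .
\end{equation}
We call such a point $x$ a \textit{source for $\mu$}.

\subsection{Reduction to first order deformations}

The next proposition is a variant of \cite[Proposition 2.2]{HM13}; see Remark \ref{rem-credit}. Its proof uses Hironaka's lemma \cite[Lemma III.9.12]{Har77}, which says the following. Let $A$ be a local ring of a variety and let $t\in A$. Suppose that $tA$ has a unique minimal prime $\mathfrak q$, that $t$ generates the maximal ideal of $A_{\mathfrak q}$, and that $A/\mathfrak q$ is normal. Then $tA=\mathfrak q$.

\begin{proposition}\label{prop-reduction}
Let $X_0\subset X$ be a smooth Schubert variety for which $\sigma$ is surjective. Then every effective cycle of class $[X_0]$ is a $G$-translate of $X_0$.
\end{proposition}

\begin{proof}
The tangent space of the Hilbert scheme $\Hilb(X)$ at the point $X_0$ is $V$, and $\sigma$ is the differential of the orbit map. So the orbit $O\subset\Hilb(X)$ of this point under $G$ has dimension $\dim V$. It follows that $\Hilb(X)$ is smooth along $O$ and that $O$ is open.

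Let $Z\subset X$ be any irreducible subvariety. By Borel's fixed point theorem, the closure of the $B$-orbit of $Z$ in $\Hilb(X)$ contains a $B$-stable subscheme $Z_0$. Choose a flat family over a smooth connected curve, with one fiber equal to $Z_0$ and all other fibers $B$-translates of $Z$. Its total space is integral and contains $Z_0$ as a Cartier divisor, so $Z_0$ has pure dimension. The cycle of $Z_0$ is homologous to $Z$, and it is a nonempty sum of Schubert varieties.

Since the Schubert classes form a basis, an effective cycle of class $[X_0]$ must therefore be a single irreducible subvariety $Z$ with multiplicity one, and the cycle of $Z_0$ must be $X_0$. Thus $Z_0$ is generically reduced, and its support $X_0$ is smooth. Hironaka's lemma, applied to a local equation of $Z_0$ in the total space, gives $Z_0=X_0$ as schemes. So the open set $O$ meets the closure of the $B$-orbit of $Z$. Then it meets the orbit itself, and $Z\in O$.
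\end{proof}

\section{Homological rigidity in the long root cases}\label{s-proof}

In this section $X_0$ and $L$ are as in Theorem \ref{thm-normal}. Until Section \ref{ss-end} we assume that $G$ is simple. Since $X_0\subset G_L\cdot o$, every $T$-fixed point $x\in X_0$ lies in $W_L\cdot o$, and the weights of $T_xX_0$ lie in $\Sigma_L$.

\subsection{Weights of sections and the cases of type $ADE$}

\begin{lemma}\label{lem-key}
Let $\mu$ be a weight of $V$, let $x$ be a source for $\mu$, and let $s\in V_\mu$ be a nonzero section with $s(x)=0$. Then there are weights $\beta_1,\dots,\beta_k$ of $T_xX_0$, with $k\geq1$ and with sum $\nu$, such that
\begin{enumerate}
\item $\gamma:=\mu+\nu$ is a weight of $N_x$;
\item $\mu$ and $\nu$ are short roots;
\item if $d=2$, then all $\beta_i$ are positive and orthogonal to $\mu$, and $e_{\beta_1}\cdots e_{\beta_k}s\neq0$.
\end{enumerate}
\end{lemma}

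\begin{proof}
Let $k\geq1$ be the order of vanishing of $s$ at $x$. The leading term of $s$ is a nonzero element $p\in\operatorname{Sym}^k(T_x^*X_0)\otimes N_x$ of weight $\mu$. Regard $p$ as a polynomial map $T_xX_0\to N_x$. There are weight vectors $v_1,\dots,v_k\in T_xX_0$, of weights $\beta_1,\dots,\beta_k$, such that $\partial_{v_1}\cdots\partial_{v_k}p\neq0$. This derivative is a vector in $N_x$ of weight $\mu+\nu$, which proves (1). By (N1), $\gamma$ is a negative root. In particular $\mu\in Q$.

We have $\nu\neq0$ because $\ell(\nu)>0$. We also have $\mu\neq0$, since otherwise \eqref{eq-source} would make the negative root $\gamma$ a sum of positive roots. By \eqref{eq-source} and Lemma \ref{lem-lattice}(1),
\begin{equation}\label{eq-length}
d\ \geq\ |\gamma|^2=|\mu|^2+|\nu|^2+2\sum_i(\beta_i,\mu)\ \geq\ |\mu|^2+|\nu|^2\ \geq\ 2 .
\end{equation}
So $|\mu|^2<d$ and $|\nu|^2<d$, and (2) follows from Lemma \ref{lem-lattice}(1).

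If $d=2$, equality holds throughout \eqref{eq-length}. Then every $\beta_i$ is orthogonal to $\mu$, and hence positive by \eqref{eq-source}. So $e_{\beta_i}\in\fb$ acts on local sections of $N$, and it obeys the Leibniz rule. The value at $x$ of the vector field $e_{\beta_i}$ is a nonzero multiple of $v_i$. Therefore $e_{\beta_i}$ lowers orders of vanishing at $x$ by at most one, and acts on leading terms as a nonzero multiple of $\partial_{v_i}$. It follows that $(e_{\beta_1}\cdots e_{\beta_k}s)(x)\neq0$.
\end{proof}

\begin{corollary}\label{cor-long}
Every weight of $V$ is a root, and $V_\mu=\C\sigma_\mu$ for every long root $\mu$. In particular, $\sigma$ is surjective when $G$ is of type $ADE$.
\end{corollary}

\begin{proof}
Let $s\in V_\mu$ be nonzero and let $x$ be a source for $\mu$. If $s(x)\neq0$, then $\mu$ is a root by (N1). If $s(x)=0$, then $\mu$ is a root by Lemma \ref{lem-key}(2). By (N1) there is $c\in\C$ such that $s-c\sigma_\mu$ vanishes at $x$. If $\mu$ is long, Lemma \ref{lem-key}(2) forces $s-c\sigma_\mu=0$.
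\end{proof}

Together with Proposition \ref{prop-reduction}, this already settles type $ADE$. In the other types it remains to treat $V_\mu$ for short roots $\mu$.

\subsection{The cases of types $B_n$, $C_n$ and $F_4$}

Here $d=2$. For a $T$-fixed point $x$, let $\Sigma(x)$ be the set of roots $\eta$ such that both $U_\eta$ and $U_{-\eta}$ fix $x$. Thus $\Sigma(w\cdot o)=w\Sigma_{I^c}$ for $w\in W$. The assumption on the marked roots enters through the following lemma.

\begin{lemma}\label{lem-third}
Let $x\in X_0$ be a $T$-fixed point. Let $\mu,\nu\notin\Sigma(x)$ be orthogonal short roots such that $\nu\in\Sigma_L$ and $\mu+\nu$ is a root. Then there is a positive short root $\eta\in\Sigma(x)$, orthogonal to $\mu$ and $\nu$, such that $\nu+\eta$ and $\mu-\eta$ are roots.
\end{lemma}

\begin{proof}
If $\beta$ is a long root and $\delta\in Q$, then $(\delta,\beta)=\langle\delta,\beta^\vee\rangle$ is an integer. Hence $(Q,\Lambda)\subset\Z$. The group $W$ acts on $Q/\Lambda$, and reflections in long roots act trivially.

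Write $x=w\cdot o$ with $w\in W_L$. Write $w^{-1}\nu=r_1\cdots r_m\alpha$, where $\alpha\in L$ is short and the $r_i$ are reflections in elements of $L$. Now delete those $r_i$ which are reflections in long roots. We obtain a short root $\eta_0\equiv w^{-1}\nu\pmod\Lambda$ which is a combination of short roots in $L$. These are unmarked, so $\eta_0\in\Sigma_{I^c}$. Let $\eta\in\Sigma(x)$ be the positive one of the roots $\pm w\eta_0$.

Both $\mu+\nu$ and $r_\nu(\mu+\nu)=\mu-\nu$ are long roots. So $\pm\mu,\pm\nu,\pm\eta$ are all congruent modulo $\Lambda$. It follows that $(\eta,\mu)$ and $(\eta,\nu)$ lie in $(\eta,\eta)+\Z=\Z$. These are inner products of unit vectors, and $\eta\neq\pm\mu,\pm\nu$ because $\eta\in\Sigma(x)$. So both vanish. Then $\nu+\eta$ and $\mu-\eta$ are elements of $\Lambda$ of squared length $2$, and they are roots by Lemma \ref{lem-lattice}(2).
\end{proof}

\begin{proposition}\label{prop-BCF}
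If $G$ is of type $B_n$, $C_n$ or $F_4$, then $\sigma$ is surjective.
\end{proposition}

\begin{proof}
Let $\mu$ be a short root, $x$ a source for $\mu$, and $s\in V_\mu$. By Corollary \ref{cor-long} it suffices to show that $s\in\C\sigma_\mu$.

\smallskip
\textit{Step 1. After subtracting a multiple of $\sigma_\mu$, we may assume that $e_\alpha s=0$ for all positive roots $\alpha$ orthogonal to $\mu$.}

It is enough to arrange this for the simple roots $\alpha$ of the root system $\Sigma\cap\mu^\perp$. If $\mu+\alpha$ is not a root, then $e_\alpha V_\mu=0$ by Corollary \ref{cor-long}. If $\mu+\alpha$ is a root, then it is long and $\alpha$ is short. This happens for at most one $\alpha$. Indeed, a second one $\alpha'$ would give $(\mu+\alpha,\mu+\alpha')=1+(\alpha,\alpha')>0$, so that the difference $\alpha-\alpha'$ of two simple roots would be a root. For this one $\alpha$, Corollary \ref{cor-long} and (N2) give $e_\alpha s=c\,e_\alpha\sigma_\mu$ for some $c\in\C$. We replace $s$ by $s-c\sigma_\mu$.

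\smallskip
\textit{Step 2. Construction of an invariant curve.}

If $s=0$ we are done. Otherwise $s(x)\neq0$, by Step 1 and Lemma \ref{lem-key}(3). By (N1) we have $\sigma_\mu(x)\neq0$, and we may rescale $s$ so that $t:=\sigma_\mu-s$ vanishes at $x$. We assume that $t\neq0$ and derive a contradiction.

Lemma \ref{lem-key}, applied to $t$, gives a positive short root $\nu\in\Sigma_L$ orthogonal to $\mu$ such that $\gamma=\mu+\nu$ is a root and $\sigma_\gamma(x)\neq0$. By Step 1 and (N2),
\begin{equation}\label{eq-derivative}
e_\nu t=e_\nu\sigma_\mu\in\C^*\sigma_\gamma .
\end{equation}
Hence $U_\nu$ does not fix $x$, by (N3). Neither does $U_\mu$, because $\sigma_\mu(x)\neq0$. So we may take $\eta$ as in Lemma \ref{lem-third}. Put $\beta:=\nu+\eta$, which is a positive long root. The group $U_\beta$ does not fix $x$, since $U_{-\eta}$ fixes $x$ and $[e_{-\eta},e_\beta]\in\C^*e_\nu$. Thus
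\[
C:=\overline{U_\beta\cdot x}\subset X_0
\]
is a $T$-stable curve joining $x$ to the fixed point $y:=r_\beta\cdot x$.

\smallskip
\textit{Step 3. We have $\sigma_\gamma(y)=0$.}

Since $|\mu+\beta|^2=3$, the vector $\mu+\beta$ is not a root, and so $e_\beta t=0$. Hence $t$ is $U_\beta$-invariant. As it vanishes at $x$, it vanishes on $C$, and in particular at $y$. Moreover $U_\nu$ fixes $y$, because $\nu=r_\beta(-\eta)$. Now (N3) and \eqref{eq-derivative} give $\sigma_\gamma(y)=0$.

\smallskip
\textit{Step 4. We have $\sigma_\gamma(y)\neq0$.}

The section $e_\eta\sigma_{\mu-\eta}\in\C^*\sigma_\mu$ does not vanish at $x$, and $U_\eta$ fixes $x$. So $\sigma_{\mu-\eta}(x)\neq0$ by (N3). Thus both $\gamma$ and $\gamma-\beta=\mu-\eta$ are weights of $N_x$.

The subgroup $\ker\beta\subset T$ acts trivially on the connected curve $C$, so $N_x\cong N_y$ as representations of $\ker\beta$. Therefore $N_y$ also has two weights in $\gamma+\Z\beta$, and they are distinct roots by (N1). Since $|\gamma+j\beta|^2=2(1+j+j^2)$, the only roots in $\gamma+\Z\beta$ are $\gamma$ and $\gamma-\beta$. So $\gamma$ is a weight of $N_y$, which means that $\sigma_\gamma(y)\neq0$.

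\smallskip
Steps 3 and 4 contradict each other. Hence $t=0$, that is, $s=\sigma_\mu$.
\end{proof}

\begin{example}
Proposition \ref{prop-BCF} fails without the assumption on the marked roots. Let $G=\operatorname{Sp}_4$ and $I=\{\alpha_1\}$, so that $X=\mathbb P^3$, and let $X_0$ be the Schubert line. Then $N=\mathcal O(1)^{\oplus2}$ and $\dim V=4$, while the $G$-translates of $X_0$ are the isotropic lines, which form a threefold. The short root $-\alpha_1-\alpha_2$ has multiplicity two in $V$.
\end{example}

\subsection{The case of type $G_2$}

\begin{proposition}\label{prop-G2}
If $G$ is of type $G_2$, then $\sigma$ is surjective.
\end{proposition}

\begin{proof}
Recall that $\alpha_1$ is short and $\alpha_2$ is long. We may assume that $X_0\neq X$, and we claim that $X_0\subset G_{\{\alpha_2\}}\cdot o$.

This is clear if $\alpha_1\notin L$. If $\alpha_1\in L$, then $I=\{\alpha_2\}$. In this case $X\subset\mathbb P(\fg)$ is the orbit of $o=[e_\theta]$, where $\theta$ is the highest root, and $\mathcal O(1)$ generates $\operatorname{Pic}(X)$. The Schubert varieties form a chain $Y_0\subset Y_1\subset\dots\subset Y_5=X$ with $\dim Y_i=i$, where $Y_1=G_{\{\alpha_2\}}\cdot o$ and $Y_2=P\cdot Y_1$. The Zariski tangent space $T_oY_2$ is a $P$-module with $-\alpha_2$ among its weights. So it has the four weights $-\alpha_2-j\alpha_1$ with $0\leq j\leq3$, and $Y_2$ and $Y_3$ are singular at $o$. Let $\kappa$ be the Killing form. The hyperplane section $\kappa(e_\theta,\cdot)=0$ of $X$ is $B$-stable and generates $\operatorname{Pic}(X)$, so it is the reduced divisor $Y_4$. The hyperplane is tangent to $X$ at $o$, because $\kappa(e_\theta,[\fg,e_\theta])=0$. So $Y_4$ is singular as well, and the claim follows.

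By the claim, every tangent weight of $X_0$ at a fixed point is $\pm\alpha_2$, and no sum of such weights is a short root. Let $\mu$ be a root and $x$ a source for $\mu$. By Lemma \ref{lem-key}(2), no nonzero element of $V_\mu$ vanishes at $x$. Hence $V_\mu=\C\sigma_\mu$ by (N1). By Corollary \ref{cor-long}, $V$ has no other weights.
\end{proof}

\subsection{Conclusion of the proofs}\label{ss-end}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
For simple $G$, assertion (1) is given by Corollary \ref{cor-long} and Propositions \ref{prop-BCF} and \ref{prop-G2}. In general, $X$ and $X_0$ are products over the simple factors of $G$, and $\sigma$ is the direct sum of the corresponding maps for the factors. So (1) holds for every semisimple $G$. Assertion (2) follows from (1) and Proposition \ref{prop-reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Theorem \ref{thm-normal}(2) with $L$ the set of all simple roots. Since $G$ is connected, it acts on $X$ through $\operatorname{Aut}_0(X)$.
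\end{proof}

\end{document}
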